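\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Multifractal analysis along wavelet maxima lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wavelet transform modulus maxima (WTMM) method has been used since 1991 to
measure multifractal exponents of positive and negative orders. On random
multifractals, its justification has been numerical. We prove that, with any
derivative of the Gaussian as wavelet, it almost surely gives the correct
exponent at every real order for Mandelbrot cascades, log-infinitely divisible
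cascades, fractional Brownian motion and multifractal random walks. This holds
for a single realization and in mixed asymptotics, where the maxima lines also
reveal negative dimensions. Two further results need no model. For any uniformly
H\"older function and a wavelet of high enough order, the method bounds both
sides of the spectrum of cusp singularities and, in the periodic case, recovers
the Besov frontier wherever it lies above $1/p$. The main tool is a unique
continuation inequality for the heat equation along a maxima line.
\end{abstract}

\section{Introduction}

Turbulent flows, price series and many other irregular signals are commonly
described by their scaling exponents. The reference models are Mandelbrot's
multiplicative cascades \cite{Man74,KP76}, or $\mathcal M$-cascades, and their
stationary versions \cite{BaMa02,BM03}. Sums of powers of the masses that these
measures give to small boxes are well understood. For one realization of an
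$\mathcal M$-cascade, their exponent was found in \cite{Mol96,OW00}. Bacry,
Gloter, Hoffmann and Muzy \cite{BGHM} obtained the exponent $\tau_\chi(p)$ of the
\emph{mixed asymptotics}, in which $2^{j\chi}$ integral scales are observed at
resolution $2^{-j}$. Stationary cascades are treated at positive orders in
\cite{Duv09,LS14}.

Box masses only make sense for a positive measure. A general signal is analysed
through increments or wavelet coefficients. These change sign, so their negative
powers are dominated by accidental near-zeros. The wavelet theorem of
\cite[Section 4]{BGHM} is accordingly restricted to $p>0$, which leaves out the
decreasing half of the singularity spectrum.

The WTMM method of Muzy, Bacry and Arneodo \cite{MBA91,BMA93}, which builds on
the work of Mallat and Hwang \cite{MH92}, was designed to reach both halves. At
scale $a$, one keeps the points $b$ where the modulus of the wavelet transform
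has a local maximum. One follows each maximum towards finer scales and records
the largest modulus $S(b,a)$ met on the way. The sum $\sum_bS(b,a)^p$ is expected
to have the correct exponent for all real $p$.

This was proved in \cite{BMA93} for Bernoulli measures of some expanding Markov
maps and for their distribution functions. Jaffard \cite{Jaf97} studied
self-similar functions. For general functions he pointed out that maxima can be
too dense or too sparse, and he modified the method for that reason. Wavelet
leaders \cite{Jaf04} were later introduced as a substitute with a general theory.
For the WTMM method itself on random models, even Brownian motion, we know only
of numerical evidence (see e.g.\ \cite{MBA91,OKD06}). One has to control how many
maxima there are, where their lines go, and whether a whole line can be
accidentally weak.

We settle these questions for the usual wavelets, the derivatives of the
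Gaussian. Let $F$ be the distribution function of a dyadic or stationary cascade.
Let the signal be $F$ (and put $H=1$), or $B_H\circ F$ with $B_H$ an independent
fractional Brownian motion. Theorem \ref{th:main} states that, almost surely,
\[
\sum_{0\le b<\lfloor 2^{j\chi}\rfloor}S(b,2^{-j})^p
=2^{-j(\tau_\chi(Hp)+o(1))}\qquad\text{for every }p\in\R .
\]
The key is a deterministic inequality (Theorem \ref{th:line}): if the transform
is small along one octave of a maxima line, it is almost as small on a whole
neighbourhood of the maximum. This explains why the supremum along lines
stabilizes negative orders. We also prove two results for arbitrary H\"older
functions. The Legendre transform of the WTMM exponent bounds the spectrum of
cusp singularities (Theorem \ref{th:spec}), and the unmodified method measures
Besov regularity (Theorem \ref{th:besov}).

Several ingredients are classical. That Gaussian maxima lines continue to all
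finer scales goes back to \cite{YP86}; see \cite{Ang88,AK14} for the zeros of
solutions of the heat equation. The idea that data on such curves determine the
solution appears in \cite{HM89}. Our small ball estimate adapts the solution of
the Littlewood--Offord problem by Erd\H{o}s and Kleitman \cite{Erd45,Kle65}. We
do not treat other wavelets, higher dimensions or rates of convergence.

Section \ref{S:def} defines the models and the method. Section \ref{S:main}
states and proves the main results and derives the count of negative dimensions.
Section \ref{S:spec} deals with the spectrum of an arbitrary function, Section
\ref{S:besov} with Besov spaces, and Section \ref{S:ex} with examples. The
lemmas are proved in two appendices.

\section{Cascades and maxima lines: definitions and properties}\label{S:def}

The integral scale is $1$. A dyadic interval of level $j$ is an interval
$I=[k2^{-j},(k+1)2^{-j})$, and $x_I$ is its midpoint. We write
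$\osc(f,I)=\sup_If-\inf_If$.

\subsection{Definition of the cascades}

A \emph{cascade} is the almost sure limit $\mu$ of measures $e^{\omega_j(x)}dx$
on $\R$ of one of two kinds.

\emph{$\mathcal M$-cascades.} The dyadic intervals $J$ of positive level carry
independent copies $W_J$ of a variable $W>0$. The density $e^{\omega_j(x)}$ is
the product of the weights of the intervals of levels $1,\dots,j$ that contain
$x$. We set $\psi(p)=\log_2\E W^p$.

\emph{Log-infinitely divisible cascades} \cite{BM03}. Let $\Lambda$ be an
independently scattered noise on $\R\times(0,\infty)$ with
$\E e^{p\Lambda(B)}=e^{\psi(p)|B|}$, where $|B|=\int_Bs^{-2}dy\,ds$. Let
$\mathcal C(x)=\{(y,s):|y-x|\le\min(s,1)/2\}$. Then $\omega_j$ is the c\`adl\`ag
version of $\Lambda(\mathcal C(x)\cap\{s\ge2^{-j}\})$.

In both cases we assume that $\psi$ is finite on $\R$ and not identically zero,
with $\psi(1)=0$ and $\psi'(1)<1$. We set $\tau(p)=p-1-\psi(p)$. We have
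$\mu=e^{\omega_j}\mu^{(j)}$, where $\mu^{(j)}=\lim_ie^{\omega_i-\omega_j}dx$. The
following properties are standard.

\begin{itemize}
\item[(P1)] The family $(\omega_{j+i}-\omega_j)_{i\ge0}$ is independent of
$\omega_0,\dots,\omega_j$ and has the law of
$((\omega_i-\omega_0)(2^j\,\cdot))_{i\ge0}$. This law is invariant under
translation by $2^{-j}$. The restrictions of the family to pairwise non-adjacent
intervals of level $j$ are independent.
\item[(P2)] $\E e^{p(\omega_j-\omega_0)(x)}=2^{j\psi(p)}$. If $I$ has level $j$
and $\omega$ is $\omega_j$ or $\omega_j-\omega_0$, then for all real $p$,
$\E e^{p\osc(\omega,I)}\le C_p$ and $\E\sup_Ie^{p\omega}\le C_p2^{j\psi(p)}$.
\item[(P3)] $\E\mu^{(0)}([0,1])=1$. If $p\le1$ or $\tau(p)>0$, and $I$ has level
$j$, then $\E\mu(I)^p$ and $\E\mu^{(0)}(I)^p$ are at most $C_p2^{-j(\tau(p)+1)}$.
\end{itemize}
In the second model, $\omega$ is on $I$ the sum of three independent terms: a
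variable that does not depend on $x$, and two L\'evy processes run in opposite
directions for a time at most $1$. Thus (P2) follows from Doob's inequality.
Property (P3) follows from (P1), (P2) and the finiteness of the corresponding
moments of the total mass; see \cite{KP76,Mol96} and
\cite[Theorems 1.1, 1.2, 1.5]{BJ14}.

Fix $\chi\ge0$. As in \cite{BGHM}, let $(p_\chi^-,p_\chi^+)\supset[0,1]$ be the
interval on which $p\tau'(p)-\tau(p)>-\chi$. Put $h_\chi^\pm=\tau'(p_\chi^\pm)$
at its finite ends, and
\[
\tau_\chi(p)=\begin{cases}
\tau(p)-\chi,&p_\chi^-<p<p_\chi^+,\\
h_\chi^+p,&p\ge p_\chi^+,\\
h_\chi^-p,&p\le p_\chi^-.
\end{cases}
\]

\subsection{Definition of the maxima lines}

Fix an integer $n\ge1$. A \emph{signal} is a function $f:\R\to\R$ which is not a
polynomial of degree at most $n$ and satisfies
\begin{itemize}
\item[(H1)] $|f(x)-f(y)|\le C(1+|x|+|y|)^C|x-y|^\eta$ for some $C,\eta>0$ and
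all $x,y$.
\end{itemize}
Let $g$ be the standard Gaussian density, let $g_a=a^{-1}g(\cdot/a)$, and set
\[
T_k(x,a)=a^k\partial_x^k(g_a*f)(x),\qquad T=T_n .
\]
Up to sign, $T$ is the transform of $f$ with the wavelet $g^{(n)}$. The functions
$u(x,t)=\partial_x^n(g_{\sqrt t}*f)(x)$ and $v=\partial_xu$ solve the heat
equation $\partial_t=\frac12\partial_x^2$ and are entire in $x$. By Fourier
transform, $v(\cdot,t)$ is never identically zero. If $|f(y)|\le Ae^{|y|}$, then
\begin{equation}\label{eq:basic}
|v(x,t)|\le CAt^{-(n+1)/2}e^{|x|}\quad(x\in\R,\ t\le1),\qquad
\sup_{z\in\mathbb C,\,|z|\le R}|T_k(z,1)|\le C_{k,R}A .
\end{equation}

A \emph{maximum at scale $a$} is a point $b$ where $|T(\cdot,a)|$ has a local
maximum. Necessarily $T(b,a)\ne0$ and $T_{n+1}(b,a)=0$. The \emph{ascent from
$x$} consists in moving from $x$ in a direction in which $|T(\cdot,a)|$
increases, for as long as it does. If it stops, it stops at a maximum, which may
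be $x$ itself.

A \emph{maxima line} from $(b,a)$ is a continuous map $\gamma:(0,a^2]\to\R$ such
that $\gamma(a^2)=b$ and each $\gamma(t)$ is a maximum at scale $\sqrt t$. Such a
line exists by Lemma \ref{L:struct}, but it may branch. We choose one line for
each maximum, arbitrarily, and set
\[
S(b,a)=\sup_{0<s\le a}|T(\gamma(s^2),s)| .
\]
All our results hold for all such choices simultaneously.

\section{Mixed asymptotics for maxima lines}\label{S:main}

\subsection{Definitions and notations}

Unless stated otherwise, $a=2^{-j}$. We observe $N_j=\lfloor2^{j\chi}\rfloor$
integral scales, so $\chi=0$ is the case of a single realization. The WTMM
partition function is
\[
Z(j,p)=\sum_{b\in[0,N_j)\text{ maximum at scale }a}S(b,a)^p .
\]
Let $\D_j$ be the set of intervals of level $j$ in the larger window
$[-1,4^{j\chi}+1]$. For $I$ of level $j$, let
\[
V(I)=\sup_{x\in I}|T_{n+1}(x,a)| .
\]
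Constants may depend on $f$ and on fixed parameters, but not on $j$ or on the
position in the window. We write $O(a^\infty)$ for a quantity that is $O(a^k)$
for every $k$. By (H1), for $|x|\le a^{-C}$, the part of a Gaussian convolution
at $x$ that comes from beyond $j$ standard deviations is $O(a^\infty)$.

\subsection{Scaling properties}

Let $F$ be the function with $dF=\mu$ and $F(0)=0$. We consider two families of
signals.
\begin{itemize}
\item[(a)] $f=F$, where $\mu$ is a cascade. We then put $H=1$.
\item[(b)] $f=B_H\circ F$, where $\mu$ is a cascade or the Lebesgue measure
($\psi=0$), and $B_H$ is an independent two-sided fractional Brownian motion of
index $H\in(0,1)$.
\end{itemize}
Family (b) contains the multifractal random walks \cite{BDM01,BM03} and the
cascade-time model of \cite{MFC97}.

\begin{theo}\label{th:main}
{\bf Scaling of the WTMM partition function}\\
Let $f$ be as in (a) or (b), let $n\ge1$ and $\chi\ge0$, and assume that $\tau>0$
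on $(1,p_\chi^+)$. Then, almost surely, for every $p\in\R$,
\[
\lim_{j\to\infty}\frac{\log_2Z(j,p)}{-j}=\tau_\chi(Hp).
\]
\end{theo}

\begin{rem}
The condition on $\tau$ plays the role of the moment condition in \cite{BGHM},
and is used only when $Hp>1$. It is automatic for $\chi=0$, since $\tau(1)=0$ and
$\tau(p)/p$ increases on $(0,p_0^+)$. No relation between $n$ and the H\"older
exponents of $f$ is required.
\end{rem}

The proof rests on two deterministic theorems. The first says that a line cannot
be much weaker than its surroundings.

\begin{theo}\label{th:line}
{\bf Unique continuation from a maxima line}\\
Let $f$ be any signal, $a>0$, and $\gamma$ a maxima line from $(b,a)$. Put
$A=\sup_ye^{-|y|}|f(b+ay)|$. For every $\delta\in(0,1)$,
\[
\sup_{|x-b|\le a}|T_{n+1}(x,a)|\le C\,|T(\gamma(a^2/4),a/2)|^{1-\delta}A^\delta
\le C\,S(b,a)^{1-\delta}A^\delta,
\]
where $C$ depends only on $n$ and $\delta$.
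\end{theo}

The second describes all the lines of a signal that is nowhere flat, in the
following sense.
\begin{itemize}
\item[(H2)] There is $\kappa>0$ such that $\osc(f,I)\ge a^\kappa$ for large $j$
and all $I\in\D_j$.
\item[(H3)] For every $\eps>0$ and all large $j$, each $I\in\D_j$ contains a
dyadic interval $K$ with $|K|\ge a^{1+\eps}$ and $\osc(f,K)\le a^{-\eps}V(I)$.
\end{itemize}

\begin{theo}\label{th:skel}
{\bf Number, size and position of the maxima lines}\\
Assume (H1)--(H3) and let $\eps\in(0,1)$. For large $j$, every interval
$I\subset[0,N_j)$ of level $j$ has the following properties.
\begin{itemize}
\item[(i)] It contains at most $Cj$ maxima at scale $a$.
\item[(ii)] Each of them satisfies
$a^\eps V(I)\le S(b,a)\le C\osc(f,[b-2ja,b+2ja])$.
\item[(iii)] Some maximum $b$ at distance at most $a^{1-\eps}$ from $I$ satisfies
$S(b,a)\ge a^\eps V(I)$.
\end{itemize}
\end{theo}

\begin{rem}
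Our lower bounds on $S(b,a)$ use only the scales $a$ and $a/2$. All the theorems
therefore remain true if the supremum along a line is restricted to any set of
scales containing these two.
\end{rem}

We prove Theorems \ref{th:line}, \ref{th:skel} and \ref{th:main} in this order.

\subsection{Proof of Theorem \ref{th:line}}

By translation, scaling and a change of sign, we may assume $b=0$, $a=1$ and
$u(0,1)>0$. Put $w(t)=u(\gamma(t),t)$. By Lemma \ref{L:struct}, $\gamma$ is
smooth outside a finite subset of $[1/4,1]$, $w$ is positive, and
$w'(t)=\frac12\partial_xv(\gamma(t),t)\le0$. Hence
\[
\Delta:=\int_{1/4}^1|w'(t)|\,dt\le w(1/4)=2^n\,T(\gamma(1/4),1/2).
\]
Cut $v(\cdot,1/4)$ at the point $\gamma(1/4)$ and let the two halves evolve
separately. This gives $v(\cdot,1)=v_++v_-$, where
\[
v_\pm(x)=\int_{\pm(y-\gamma(1/4))>0}g_{\sqrt{3}/2}(x-y)\,v(y,1/4)\,dy .
\]
By \eqref{eq:basic}, these functions are entire and bounded by $C_RA$ on
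$|z|\le R$, wherever $\gamma(1/4)$ lies.

We show that $v_+$ is small on the negative half-line. Fix $x<0$ and set
\[
k(y,t)=g_{\sqrt{1-t}}(x-y),\qquad
\Phi(t)=\int_{\gamma(t)}^\infty k(y,t)\,v(y,t)\,dy,\qquad 1/4\le t<1 .
\]
Then $\Phi$ is continuous and $\Phi(1/4)=v_+(x)$. Also $\Phi(t)\to0$ as $t\to1$,
because $\gamma(t)\to0>x$. Since $v$ vanishes on the line, we have, outside a
finite set of times,
\[
\Phi'(t)=\frac12\int_{\gamma(t)}^\infty\big(k\,\partial_y^2v-v\,\partial_y^2k\big)dy
=-k(\gamma(t),t)\,w'(t).
\]
Thus $v_+(x)=\int_{1/4}^1g_{\sqrt{1-t}}(x-\gamma(t))\,w'(t)\,dt$ for $x<0$.
Integrating in $x$ gives $\int_{-\infty}^0|v_+|\le\Delta$. By symmetry,
$\int_0^\infty|v_-|\le\Delta$. Lemma \ref{L:prop}, applied to $v_+(-z)$ and to
$v_-(z)$, bounds both functions by $C\Delta^{1-\delta}A^\delta$ on $[-1,1]$.
Their sum is $T_{n+1}(\cdot,1)$. \qed

\subsection{Proof of Theorem \ref{th:skel}}

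By (H2), and (H3) with $\eps=1$, we have for large $j$
\begin{equation}\label{eq:floor}
V(I)\ge a^{2\kappa+1},\qquad I\in\D_j .
\end{equation}
By (H1), the quantity $A$ of Theorem \ref{th:line} is at most $a^{-C}$ at every
point of the window.

\subsubsection{Proof of (i) and (ii)}

Apply Jensen's formula to $T_{n+1}(\cdot,a)$ on the disc of radius $2a$ centred
at a point of $\bar I$ where its modulus is $V(I)$. By \eqref{eq:basic} and
\eqref{eq:floor}, it has at most $\log_2(CA/V(I))\le Cj$ zeros in $I$. This
proves (i).

Theorem \ref{th:line} gives $S(b,a)\ge cV(I)(V(I)/A)^{\delta/(1-\delta)}$. By
\eqref{eq:floor}, this exceeds $a^\eps V(I)$ if $\delta$ is small. For the upper
bound we use Lemma \ref{L:dicho} with $L=j$. Its first alternative contradicts
\eqref{eq:floor}, so the second holds. For $|x-b|\le ja$ and $s\le a$, we have
\[
|T(x,s)|\le C\osc(f,[b-2ja,b+2ja])+O(a^\infty),
\]
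since $g^{(n)}$ has integral zero. The error terms are absorbed by (H2).

\subsubsection{Proof of (iii)}

{\bf First step.} Let $L=a^{-\eps}$ and $\varphi=g_a*f$. We claim that, for large
$j$, $\varphi'$ is not monotone on any interval of length $La$ in
$[-1/2,N_j+1/2]$. The reason is that $\varphi$ would be nearly affine on part of
it, against (H3).

Suppose that $\varphi'$ is monotone on such an interval, and let
$\theta=a^{2\kappa+1}$. There, $\operatorname{arsinh}(\varphi'/\theta)$ is
monotone and $O(j)$. Cut the interval into $\lfloor L^{1/2}\rfloor$ equal pieces.
On one piece $J$, this function varies by at most $CjL^{-1/2}$. If $\rho$ is the
value of $\varphi'$ at the centre of $J$, it follows that
\begin{equation}\label{eq:affine}
|\varphi'-\rho|\le CjL^{-1/2}(|\rho|+\theta)\quad\text{on }J .
\end{equation}
Let $j'=j-\lfloor\eps j/4\rfloor$, so that $a'=2^{-j'}$ lies in
$(L^{1/4}a/2,L^{1/4}a]$. Let $I'$ be the interval of level $j'$ containing the
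centre of $J$. It belongs to $\D_{j'}$ because $j'\ge j/2$, and its distance to
the complement of $J$ exceeds $ja'$. With $r^2=a'^2-a^2$, we have
\[
T_{n+1}(\cdot,a')=a'^{\,n+1}\,(g_r)^{(n)}*(\varphi'-\rho).
\]
So \eqref{eq:affine} gives $V(I')\le CjL^{-1/2}a'(|\rho|+\theta)$. As
$V(I')\ge\theta$ by \eqref{eq:floor}, this forces $|\rho|\ge\theta$. In
particular $|\varphi'-\rho|\le|\rho|/2$ on $J$.

Now apply (H3) to $I'$ with $\eps/8$. It gives $K\subset I'$ such that
\[
|K|\ge L^{-1/8}a'\ge L^{1/8}a/2,\qquad
\osc(f,K)\le L^{1/8}V(I')\le CjL^{-3/8}a'|\rho| .
\]
On the middle half of $K$, the function $\varphi$ varies by at least
$|\rho||K|/4$, and its values lie within $O(a^\infty)$ of $[\inf_Kf,\sup_Kf]$.
Hence $\osc(f,K)\ge L^{-1/8}a'|\rho|/5$. This is a contradiction for large $j$.

{\bf Second step.} By the first step with $\eps/2$, $T_2(\cdot,a)$ takes both
signs on every interval of length $a^{1-\eps/2}$ in $[-1/2,N_j+1/2]$. If a smooth
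function takes both signs on every interval of length $\ell$, its derivative does
so on every interval of length $3\ell$. Hence, for large $j$, $T_{n+1}(\cdot,a)$
takes both signs on every interval of length $a^{1-\eps}$ in this window. Every
ascent from $\bar I$ therefore stops within that distance.

Start the ascent at a point where $|T(\cdot,a)|$ attains its supremum $U$ over
$\bar I$. It ends at a maximum $b$ with $S(b,a)\ge|T(b,a)|\ge U$. Lemma
\ref{L:prop} and Cauchy's inequality give $V(I)\le CU^{1-\delta}A^\delta$. As in
(ii), this yields $U\ge a^\eps V(I)$. \qed

\subsection{Proof of Theorem \ref{th:main}}

For $I$ of level $j$, let $m(I)=2^{-j}e^{\omega_j(x_I)}$ be its approximate mass.

\subsubsection{A small ball estimate}

A single wavelet coefficient can be accidentally small. The next result says
that, at fine scales, this never happens throughout an interval.

\begin{prop}\label{P:ball}
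Let $\eps>0$. Almost surely, $V(I)\ge a^\eps m(I)^H$ for large $j$ and all
$I\in\D_j$.
\end{prop}

\begin{proof}
Fix a small $\delta>0$ and $I\in\D_j$, and let $i=\lfloor\delta j\rfloor$. Call
\emph{cells} the $2^i$ intervals $J\subset I$ of level $j+i$. Let $J^*$ be the
second quarter of $J$.

{\bf First step.} We construct $(\mu,f)$ together with a $\sigma$-field
$\mathcal G$ and a $\mathcal G$-measurable set of \emph{marked} cells. The cells
are marked independently, with a probability $\pi_0>0$ that does not depend on
$i$ or $j$. Given $\mathcal G$,
\begin{equation}\label{eq:switch}
f=f_0+\sum_{J\text{ marked}}\sigma_JG_J ,
\end{equation}
where the $\sigma_J$ are independent uniform signs and $f_0,G_J$ are fixed. Each
$dG_J$ is a positive measure carried by $J$, whose mass satisfies almost surely
\begin{equation}\label{eq:mass}
\|dG_J\|\ge c\,2^{-i}\mu(J^*)^H .
\end{equation}

\emph{Case (a), $\mathcal M$-cascade.} Let a fair coin choose $W_J$ between two
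independent copies of $W$. Mark $J$ if the larger copy is at least $1+c_0$ times
the smaller. This has positive probability for small $c_0>0$, since $W$ is not
constant. Let $\mathcal G$ be generated by everything except the coins of the
marked cells. On a marked cell the two possible measures are ordered, and we take
half their difference as $dG_J$.

\emph{Case (a), log-infinitely divisible cascade.} Let
$R_J=\{(y,s):J^*\subset[y-s/2,y+s/2]\subset J\}$. These sets are disjoint, and
$|R_J|$ is a positive absolute constant. The noise in $R_J$ affects $\mu$ only on
$J$, and $R_J\subset\mathcal C(x)$ for $x\in J^*$.

Suppose that $\Lambda$ has a Gaussian part, and let $\xi_J$ be its centred value
on $R_J$. By Gaussian regression, $\mu=e^{\xi_J\phi_J}\mu_0$ on $J$. Here $\mu_0$
is independent of all the $\xi_J$, and $\phi_J(x)=|R_J\cap\mathcal C(x)|/|R_J|$
is nonnegative and equals $1$ on $J^*$. Mark $J$ if $|\xi_J|\ge1$, and take
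$\sigma_J=\operatorname{sign}\xi_J$ and $dG_J=\sinh(|\xi_J|\phi_J)\mu_0$. Let
$\mathcal G$ be generated by $\mu_0$, the $|\xi_J|$ and the signs of the unmarked
cells. Then $\|dG_J\|\ge\frac12(1-e^{-2})\mu(J^*)$.

If there is no Gaussian part, the L\'evy measure charges a compact interval
$Q\not\ni0$. The jumps located in $R_J$ with size in $Q$ form a finite Poisson
configuration, independent of the rest of the noise. Let a fair coin choose it
between two independent copies, and mark $J$ if exactly one copy is empty. On a
marked cell the two possible measures are ordered, and on $J^*$ they differ by a
factor at least $e^{\operatorname{dist}(0,Q)}$. We conclude as for
$\mathcal M$-cascades.

\emph{Case (b).} Condition on $\mu$. The Cameron--Martin norm of $B_H$ is given
by $\|h\|^2=c_H\int|\widehat{h'}(\xi)|^2|\xi|^{2H-1}d\xi$, for $h(0)=0$. So a
fixed smooth nondecreasing unit step, rescaled to take place on $F(J)$, has norm
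$C\mu(J)^{-H}$. Let $h_J$ be this step multiplied by $c2^{-i/2}\mu(J)^H$, with
$c$ such that $\sum_J\|h_J\|^2\le1$. By Cauchy--Schwarz, the covariance of $B_H$
dominates $\sum_Jh_J\otimes h_J$. We may therefore write
$B_H=B^0+\sum_J\xi_Jh_J$, with independent standard normal variables $\xi_J$,
independent of $B^0$. Mark $J$ if $|\xi_J|\ge1$, and take
$\sigma_J=\operatorname{sign}\xi_J$ and $G_J=|\xi_J|\,h_J\circ F$. Here
$\mathcal G$ is generated by $\mu$, $B^0$, the $|\xi_J|$ and the signs of the
unmarked cells.

{\bf Second step.} Fix a power of two $k$ with $\delta k/2>2+2\chi$. Cut $I$ into
$2k$ equal parts, and let $K_1,\dots,K_k$ be the closures of the odd ones. There
is $c_k>0$ such that
\begin{equation}\label{eq:inj}
\sup_{x\in I}\Big|\int g^{(n)}\Big(\frac{x-y}a\Big)\nu(dy)\Big|\ge c_k\|\nu\|
\end{equation}
for every signed measure $\nu$ on $\bigcup_rK_r$ that has a constant sign on each
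$K_r$. To see this, rescale to $I=[0,1)$. The measures of this kind with total
variation $1$ form a weakly compact set, on which the left side is continuous. It
does not vanish there: otherwise $g^{(n)}*\nu\equiv0$ by analyticity, and $\nu=0$
by Fourier transform.

Condition on $\mathcal G$ and on the signs outside $\bigcup_rK_r$. Let $M_r$ be
the number of marked cells in $K_r$, and let $\rho$ be the least of the masses
$\|dG_J\|$. By the symmetric chain decomposition, the ordered set
$\{-1,1\}^{M_r}$ is a union of
$\binom{M_r}{\lfloor M_r/2\rfloor}\le2^{M_r}M_r^{-1/2}$ chains. Choose one chain
for each $r$, and take two distinct sign configurations in their product. By
\eqref{eq:switch}, the derivatives of the two signals differ by a measure $\nu$
as in \eqref{eq:inj}, with $\|\nu\|\ge2\rho$. The integral in \eqref{eq:inj} is
the difference of their transforms $T_{n+1}(x,a)$. So at most one configuration
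in each product of chains has $V(I)<c_k\rho$. The conditional probability of this
event is thus at most $\prod_rM_r^{-1/2}$.

Outside an event of probability $O(\exp(-c2^i))$, all the $M_r$ are at least
$\pi_02^i/(4k)$. With \eqref{eq:mass}, we get
\[
\PP\Big(V(I)<c\,2^{-i}\min_J\mu(J^*)^H\Big)\le C2^{-ik/2}.
\]
This is summable over $I\in\D_j$ and $j$, by the choice of $k$. The
Borel--Cantelli lemma and Lemma \ref{L:unif}(b) give
$V(I)\ge c\,a^{\delta+\eps/2}m(I)^H$ for large $j$, provided $\delta$ is small.
Taking also $\delta<\eps/2$ ends the proof.
\end{proof}

Proposition \ref{P:ball} and Lemma \ref{L:unif}(a),(c) show that $f$ is almost
surely a signal satisfying (H1)--(H3). So Theorem \ref{th:skel} applies. Since
$\log Z(j,p)$ is convex in $p$, convergence at rational orders implies
convergence at all orders. We may therefore fix $p$. We also fix a small
$\eps>0$.

\subsubsection{Proof of Theorem \ref{th:main} for $p>0$}

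The interval $[b-2ja,b+2ja]$ meets $O(j)$ intervals of level $j$. Parts (i) and
(ii) of Theorem \ref{th:skel} and Lemma \ref{L:unif}(a) therefore give
\[
Z(j,p)\le j^Ca^{-\eps p}\sum_{I\subset[-1,N_j+1)}\mu(I)^{Hp},
\]
where $I$ runs over intervals of level $j$. Conversely, part (iii) assigns to
each $I\subset[1/4,N_j-1/4)$ a maximum in $[0,N_j)$, and no maximum is used more
than $Ca^{-\eps}$ times. By Proposition \ref{P:ball},
\[
Z(j,p)\ge c\,a^{\eps+2\eps p}\sum_{I\subset[1/4,N_j-1/4)}m(I)^{Hp}.
\]
Apply Lemma \ref{L:box} to both sums and let $\eps\to0$.

\subsubsection{Proof of Theorem \ref{th:main} for $p\le0$}

By (i), the lower bound in (ii) and Proposition \ref{P:ball},
\[
Z(j,p)\le Cj\,a^{-2\eps|p|}\sum_{I\subset[0,N_j)}m(I)^{Hp}.
\]
For the converse, take $\delta>0$ small and $l=\lfloor j/(1+2\delta)\rfloor$. By
Lemma \ref{L:unif}(c), each interval $J\subset[0,N_l)$ of level $l$ contains an
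interval $K$ with $|K|\ge2^{-l(1+\delta)}\ge a^{1-\delta/2}$ and
$\osc(f,K)\le a^{-\eps}m(J)^H$. Apply (iii), with $\delta/4$ in place of $\eps$,
at the centre of $K$. It gives a maximum $b$ at scale $a$ with
$[b-2ja,b+2ja]\subset K$. By (ii), $S(b,a)\le Ca^{-\eps}m(J)^H$. Different
intervals $J$ give different maxima, so
\[
Z(j,p)\ge c\,a^{\eps|p|}\sum_{J\subset[0,N_l)}m(J)^{Hp}.
\]
Apply Lemma \ref{L:box} at the levels $j$ and $l$, and let $\delta\to0$ and
$\eps\to0$. \qed

\subsection{Multifractal formalism and negative dimensions}

Let $D(h)=\inf_p(ph-\tau(p))$. The box-counting formalism of \cite{BGHM} has the
following counterpart for lines. For $\chi>0$ it covers values of $h$ with
$D(h)<0$.

\begin{theo}\label{th:count}
Under the assumptions of Theorem \ref{th:main}, let $h=\tau'(q)$ with
$p_\chi^-<q<p_\chi^+$. Let $\mathcal N_j(\eps)$ be the number of maxima
$b\in[0,N_j)$ such that $a^{Hh+\eps}\le S(b,a)\le a^{Hh-\eps}$. Almost surely,
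\[
\lim_{\eps\to0}\liminf_{j\to\infty}\frac{\log_2\mathcal N_j(\eps)}j
=\lim_{\eps\to0}\limsup_{j\to\infty}\frac{\log_2\mathcal N_j(\eps)}j=\chi+D(h).
\]
\end{theo}

\begin{proof}
Let $p=q/H$ and $\theta>0$. The maxima that are not counted contribute to
$Z(j,p)$ at most
\[
a^{-\theta(Hh-\eps)}Z(j,p+\theta)+a^{\theta(Hh+\eps)}Z(j,p-\theta).
\]
Since $\tau_\chi'(q)=h$, Theorem \ref{th:main} shows that this is $o(Z(j,p))$
when $\theta$ is small. Each counted maximum contributes $a^{qh}$, up to a factor
$a^{\pm|p|\eps}$. Finally, $qh-\tau_\chi(q)=\chi+D(h)$.
\end{proof}

\section{Extension to arbitrary H\"older functions}\label{S:spec}

In this section and the next, $\chi=0$ and we assume only (H1). Set
\[
\tau_f(p)=\liminf_{j\to\infty}\frac{\log_2Z(j,p)}{-j}.
\]
The H\"older exponent of $f$ at $x$ is the supremum of the $\alpha$ such that
$f(y)-P(y)=O(|y-x|^\alpha)$ for some polynomial $P$. Let $h<n$. We call $x$ a
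\emph{cusp of exponent $h$} if its H\"older exponent is $h$ and if, for every
$\eps>0$ and infinitely many $j$,
\begin{equation}\label{eq:cusp}
|T(y,a)|\ge a^{h+\eps}\quad\text{for some $y$ with }|y-x|\le a^{1-\eps}.
\end{equation}
This condition rules out oscillating singularities such as $|y|^h\sin(1/|y|)$,
which are known to need a different formalism \cite{ABJM98}. Let $E_h$ be the set
of cusps of exponent $h$ in $(0,1)$.

\begin{theo}\label{th:spec}
{\bf Upper bound for the singularity spectrum}\\
For every signal and every $h<n$, with the convention
$\dim_H\emptyset=-\infty$,
\[
\dim_HE_h\le\inf_{p\in\R}\big(ph-\tau_f(p)\big).
\]
\end{theo}

\begin{proof}
Let $x\in E_h$; then $h>0$ by (H1). Fix $\theta\in(0,1)$, put $L=a^{-\theta}$,
and take $0<\eps<\min(\theta,h,\theta(n-h)/2)$. We may subtract from $f$ a
polynomial of degree less than $n$ without changing $T$. So we may assume
$f(y)=O(|y-x|^{h-\eps})$ near $x$. Then
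\begin{equation}\label{eq:cone}
|T_0(y,s)|+|T(y,s)|\le C(La)^{h-\eps}\qquad\text{for }|y-x|\le3La,\ s\le a .
\end{equation}
Let $J\subset[x-3La,x+3La]$ be an interval of length $La/2$. Apply the mean value
theorem for $n$-th differences to $T_0(\cdot,a)$ on $J$. It gives a point
$y\in J$ where, for large $j$,
\begin{equation}\label{eq:dip}
|T(y,a)|\le CL^{-n}(La)^{h-\eps}\le Ca^{h-\eps+\theta(n-h)}<a^{h+\eps}/2 .
\end{equation}

Take a large $j$ for which \eqref{eq:cusp} holds, and start an ascent from the
point it provides. By \eqref{eq:dip}, the ascent stops within distance $La/2$, at
a maximum $b$ with $|T(b,a)|\ge a^{h+\eps}$. Apply Lemma \ref{L:dicho} to $b$. In
the first alternative, $T(\cdot,a)$ would equal $T(b,a)+O(a^\infty)$ on an
interval of length $La/2$, against \eqref{eq:dip}. The second alternative and
\eqref{eq:cone} give
\[
|b-x|\le2a^{1-\theta},\qquad a^{h+\eps}\le S(b,a)\le Ca^{(1-\theta)(h-\eps)} .
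\]

Hence, for every $\delta\in(0,1)$, each point of $E_h$ lies for infinitely many
$j$ within $a^{1-\delta}$ of a maximum $b\in[0,1)$ with
$a^{h+\delta}\le S(b,a)\le a^{h-\delta}$. Let $p\in\R$ and $t<\tau_f(p)$. For
large $j$, there are at most $a^{t-ph-|p|\delta}$ such maxima. If
$ph-t+|p|\delta<0$, there are none and $E_h$ is empty. Otherwise these coverings
give $\dim_HE_h\le(ph-t+|p|\delta)/(1-\delta)$. Let $\delta\to0$ and
$t\to\tau_f(p)$.
\end{proof}

\section{Link with Besov spaces}\label{S:besov}

For a $1$-periodic signal, the Besov frontier is
$s_f(1/p)=\sup\{s:f\in B^s_{p,\infty}\}$. Put
\[
U(I)=\sup_I|T(\cdot,|I|)|,\qquad
\Sigma_j=\sum_{I\subset[0,1)\text{ of level }j}U(I)^p .
\]
We use the standard characterization of Besov spaces by convolutions and their
maximal functions \cite{BPT96,Ryc99}: for $p>0$ and $1/p<s<n$, $f$ belongs to
$B^s_{p,\infty}$ if and only if $\Sigma_j=O(2^{-j(sp-1)})$. Without (H2) and
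(H3), maxima may be very dense or very sparse. We show that this can only occur
where it does not affect the exponent.

\begin{theo}\label{th:besov}
{\bf The WTMM exponent and the Besov frontier}\\
Let $f$ be any $1$-periodic signal and $p>0$. If $1/p<s_f(1/p)\le n-1/p$, then
\[
\tau_f(p)=p\,s_f(1/p)-1 .
\]
\end{theo}

\begin{proof}
Let $\beta=ps_f(1/p)-1\in(0,np-2]$, and let $\eps>0$ be small. Then
$\Sigma_j\le Ca^{\beta-\eps}$ for all $j$, and $\Sigma_j\ge a^{\beta+\eps}$ for
infinitely many $j$. We work modulo $1$.

{\bf First step.} Let $4j\le L\le1/a$, and let $a'$ be the power of two in
$(La/4j,La/2j]$. Suppose that $|T(\cdot,a)|\ge t_J>0$ on an interval $J$ of
length $La$. Then $T(\cdot,a)$ has a constant sign on $J$. As
$T(\cdot,a')=(a'/a)^ng_r*T(\cdot,a)$ with $r\le a'$, we get
$t_J\le C(j/L)^nU(I')+O(a^\infty)$. Here $I'$ is the dyadic interval of length
$a'$ containing the centre of $J$. Consider a family of such intervals $J$, with
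at most $M\le a^{-C}$ centres in each $I'$. Since $\beta-np\le-2$,
\begin{equation}\label{eq:stretch}
\sum_Jt_J^p\le CM(j/L)^{np}(La)^{\beta-\eps}\le Cj^{np}ML^{-2}a^{\beta-\eps}.
\end{equation}

{\bf Second step: $\tau_f(p)\le\beta$.} Take $L=a^{-3\eps}$. For each $I$, start
an ascent at a point where $U(I)$ is attained. To the ascents longer than $La$,
apply \eqref{eq:stretch} with $t_J=U(I)$ and $M\le CL$. They contribute at most
$Cj^{np}a^{\beta+2\eps}$ to $\Sigma_j$. The other ascents end at maxima, each
reached at most $CL$ times. So $Z(j,p)\ge ca^{\beta+4\eps}$ for infinitely many
$j$.

{\bf Third step: $\tau_f(p)\ge\beta$.} We first bound
$Z^0_j=\sum_b|T(b,a)|^p$, the sum being over the maxima in $[0,1)$. Fix a large
$\kappa>n+1$. The set $G=\{x:|T_{n+1}(x,a)|\ge a^\kappa\}$ is non-empty for large
$j$, since $f$ has a non-zero Fourier coefficient at some non-zero frequency. For
real $x$ and complex $z$ we have $|T_{n+1}(x+az,a)|\le Ce^{|z|^2}$. By Jensen's
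formula, for $L\ge j$ there are at most $CL^2$ maxima within distance $3La$ of
any given point of $G$. In particular, there are at most $Ca^{-2}$ maxima in all.

Let $d(b)$ be the distance from $b$ to $G$. The maxima with $d(b)<4ja$ contribute
at most $Cj^2\Sigma_j$ to $Z^0_j$. The others fall into $O(j)$ classes
$La\le d(b)<2La$, where $L=4j,8j,\dots$. For $b$ in such a class,
$|T(\cdot,a)|\ge|T(b,a)|-a^{\kappa-1}$ on the interval of length $La$ centred at
$b$. By \eqref{eq:stretch} with $M\le CL^2$, the class contributes at most
$Cj^{np}a^{\beta-\eps}+Ca^{(\kappa-1)p-2}$. Thus $Z^0_j\le Ca^{\beta-2\eps}$.

By Lemma \ref{L:struct}, distinct lines never meet, even modulo $1$. By the same
lemma, the modulus of $T$ on a line at a scale in $[2^{-i},2^{1-i}]$ is at most
$2^n$ times its value at scale $2^{-i}$. Since $\beta>0$,
\[
Z(j,p)\le2^{np}\sum_{i\ge j}Z^0_i\le Ca^{\beta-2\eps}.\qedhere
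\]
\end{proof}

\section{Examples and applications}\label{S:ex}

For fractional Brownian motion on $[0,1]$, Theorem \ref{th:main} gives the
exponent $Hp-1$ at every real order. For one realization of an
$\mathcal M$-cascade it gives $\tau_0$. At $h=\tau'(q)$ with $p_0^-<q<p_0^+$, the
Legendre transform of $\tau_0$ equals $D(h)$, which is the Hausdorff dimension of
the set of points where $\mu$ has local dimension $h$ \cite{Mol96,Bar00}. So the
method recovers both sides of the singularity spectrum.

In the log-normal case, $\tau(p)=(p-1)(1-\lambda^2p/2)$ with $0<\lambda^2<2$, and
$p_\chi^\pm=\pm\sqrt{2(1+\chi)}/\lambda$. Theorem \ref{th:main} applies when
$\lambda^2(1+\chi)\le2$. For the associated multifractal random walk, the WTMM
exponent is
\[
\Big(\frac p2-1\Big)\Big(1-\frac{\lambda^2p}4\Big)-\chi
\qquad\text{for }|p|\le\frac{2\sqrt{2(1+\chi)}}\lambda ,
\]
and it is linear on each side of this range.

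In the log-Poisson case, $\psi(p)=c\,(\beta^p-1+p(1-\beta))$ with $c>0$ and
$0<\beta<1$. If $c(1-\beta)<1$, then $\tau$ is increasing, and Theorems
\ref{th:main} and \ref{th:count} hold for every $\chi$. This includes the
She--L\'ev\^eque values $c=2$, $\beta=2/3$ used in turbulence.

\appendix

\section{Lemmas used for the deterministic theorems}

\begin{lem}\label{L:travel}
Suppose that $|f(y)|\le Ae^{|y|}$. Let $\gamma:[t_0,1]\to\R$, $t_0>0$, be
continuous, with $v(\gamma(t),t)=0$, $\gamma(1)=0$ and $|\gamma(t_0)|\ge L>0$.
Then, on $[0,L/2]$ or on $[-L/2,0]$,
\[
|v(\cdot,1)|\le CAt_0^{-(n+1)/2}e^{-L^2/9}.
\]
\end{lem}

\begin{proof}
By symmetry, assume $\gamma(t_0)\ge L$. Let $t_1$ be the largest time at which
$\gamma=L$, and consider the compact region $t_1\le t\le1$, $\gamma(t)\le x\le L$.
On its left side $v=0$. On its right side
$|v|\le B:=CAt_0^{-(n+1)/2}e^L$, by \eqref{eq:basic}. The function
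$B\exp(L(x-L)/2+L^2t/8)$ solves the heat equation and dominates $|v|$ on both
sides. By the maximum principle, it does so on the whole region. For $t=1$ and
$x\le L/2$, it is at most $Be^{-L^2/8}$.
\end{proof}

The next lemma is essentially known \cite{YP86,Ang88}. We prove it in the form we
need.

\begin{lem}\label{L:struct}
Every maximum has a maxima line. A line is smooth outside a locally finite set of
times. Along it, $w(t)=u(\gamma(t),t)$ has a constant sign,
$w'=\frac12\partial_xv(\gamma(t),t)$, and $|w|$ is nonincreasing in $t$. Lines
from distinct maxima at the same scale never meet.
\end{lem}

\begin{proof}
Suppose that $v(x_*+y,t_*)\sim cy^k$ as $y\to0$, with $c\ne0$, $k\ge1$ and
$t_*>0$. By the heat equation, $\partial_x^\alpha\partial_t^\beta v(x_*,t_*)=0$
when $\alpha+2\beta<k$. So $s^{-k}v(x_*+sz,t_*\pm s^2)$ extends holomorphically
to $s=0$, where it equals $cP_\pm(z)$. Here $P_-$ is the monic Hermite polynomial
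of degree $k$, whose zeros are real and simple, and $P_+(z)=i^{-k}P_-(iz)$. By
Hurwitz's theorem and the implicit function theorem, the zeros of
$v(\cdot,t_*\pm s^2)$ near $x_*$ are $k$ simple zeros $x_*+sz_l(s)$, with $z_l$
analytic. We draw two consequences.
\begin{itemize}
\item Just before $t_*$, all these zeros are real. At the largest one,
$\partial_xv$ has the sign of $c$.
\item Just after $t_*$, none is real if $k$ is even. If $k$ is odd, exactly one
is real, and $\partial_xv$ has the sign of $c$ there.
\end{itemize}
A continuous curve of zeros follows one of these branches on each side of $t_*$.
This gives the smoothness. Two lines from distinct maxima cannot meet, because
just after their largest meeting time there is only one zero nearby. As $v=0$ on
a line, $w'=\partial_tu=\frac12\partial_xv$. Since $|u|$ has a non-zero local
maximum there, $w$ keeps its sign and $ww'\le0$. All this applies as well to
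lines defined on a shorter interval of time.

For existence, assume $b=0$, $a=1$ and $u(0,1)>0$. Take a continuous curve of
maxima ending at $(0,1)$ that cannot be extended to smaller times. Suppose that
its interval of definition has left end $t_*>0$. The curve is bounded: otherwise
Lemma \ref{L:travel}, with $L\to\infty$, would make $v(\cdot,1)$ vanish on an
interval. Its cluster set at $t_*$ is a connected set of zeros of $v(\cdot,t_*)$,
hence a point $x_*$. We have $u(x_*,t_*)\ge u(0,1)>0$. Moreover $k$ is odd and
$c<0$ at this point, by the second consequence if $t_*<1$, and by definition if
$t_*=1$. So $x_*$ is a maximum, and the first consequence extends the curve below
$t_*$. This is a contradiction.
\end{proof}

\begin{lem}\label{L:dicho}
Assume (H1). Let $b$ be a maximum at scale $a=2^{-j}$ with $|b|\le a^{-C}$, and
let $j\le L\le1/a$. Then either $T_{n+1}(\cdot,a)=O(a^\infty)$ on an interval of
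length $La/2$ with endpoint $b$, or
\[
S(b,a)\le\sup\{|T(x,s)|:|x-b|\le La,\ s\le a\}+O(a^\infty).
\]
\end{lem}

\begin{proof}
Let $L_s=\max(L,(\log_2(1/s))^{2/3})$. Suppose that $|\gamma(s^2)-b|\ge L_sa$ for
some $s\le a$. After rescaling, Lemma \ref{L:travel} bounds $|T_{n+1}(\cdot,a)|$
on an interval as in the statement by $Ca^{-C}s^{-n-1}e^{-L_s^2/9}$. Since
$1/s\le2^{L_s^{3/2}}$ and $L_s\ge j$, this is at most $e^{-j^2/10}$ for large
$j$.

Otherwise, the line stays within $La$ of $b$ at all scales $s\ge2^{-j^{3/2}}$. At
smaller scales, (H1) gives
$|T(\gamma(s^2),s)|\le C(a^{-C}+\log(1/s))^Cs^\eta=O(a^\infty)$.
\end{proof}

The last lemma is a classical form of propagation of smallness.

\begin{lem}\label{L:prop}
For $\delta\in(0,1)$ there are $R$ and $C$ such that every entire function $G$
with $|G|\le A$ on $|z|\le R$ satisfies
\[
\sup_{|z|\le2}|G|\le C\Big(\int_0^1|G|\Big)^{1-\delta}A^\delta .
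\]
\end{lem}

\begin{proof}
Expansion in Legendre polynomials gives $B\ge2$ such that
$\sup_{|z|\le2}|P|\le B^k\int_0^1|P|$ whenever $\deg P<k$. Let
$\rho=B^{1/\delta}$, $R=2\rho$ and $\Delta=\int_0^1|G|$. We may assume
$0<\Delta<A$. Let $k$ be the least integer with $A\rho^{-k}\le\Delta$, and let
$P$ be the Taylor polynomial of $G$ of degree $k-1$. By Cauchy's inequalities,
$|G-P|\le2\Delta$ on $|z|\le2$. Hence $|G|\le2\Delta+3\Delta B^k$ there. Finally,
$B^k=\rho^{\delta k}\le B(A/\Delta)^\delta$.
\end{proof}

\section{Lemmas used for the proof of Theorem \ref{th:main}}

\begin{lem}\label{L:unif}
Let $f$ be as in Theorem \ref{th:main}. Let $\eps>0$, and let $\delta>0$ be small
enough. Almost surely, for large $j$ and all $I\in\D_j$:
\begin{itemize}
\item[(a)] $\osc(f,I)\le a^{-\eps}\mu(I)^H$, and (H1) and (H2) hold;
\item[(b)] every dyadic $K\subset I$ with $|K|\ge a^{1+2\delta}$ has
$\mu(K)\ge a^\eps m(I)$;
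\item[(c)] some dyadic $K\subset I$ with $|K|\ge a^{1+\delta}$ has
$\osc(f,K)\le a^{-\eps}m(I)^H$.
\end{itemize}
\end{lem}

\begin{proof}
We use Markov's inequality and the Borel--Cantelli lemma throughout, with
$\#\D_j\le3\cdot2^{j(1+2\chi)}$.

(a) Take $p>1$ and $\eta$ with $0<\eta p<\tau(p)$. By (P3), the sum of
$(1+|x_I|)^{-2}|I|^{-\eta p}\mu(I)^p$ over all intervals of all levels has finite
mean. This gives (H1) for $F$. The paths of $B_H$ also satisfy (H1), which is
stable under composition. If $f=F$, then $\osc(f,I)=\mu(I)$. Otherwise, given
$\mu$, the ratio $\osc(f,I)/\mu(I)^H$ has the law of $\osc(B_H,[0,1])$. This
variable has a Gaussian upper tail, and is less than $t$ with probability at most
$t$. Together with $\E\mu(I)^{-1}\le Ca^{-C}$, this proves the other two
assertions.

(b) It suffices to consider $K$ of level $j+i$, with $i=\lfloor2\delta j\rfloor$.
We have $\mu(K)/m(I)\ge e^{-\osc(\omega_j,I)}2^j\mu^{(j)}(K)$. By (P1)--(P3), the
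moment of order $-q$ of the right side is at most $C_q2^{C_qi}$. So the
probability that (b) fails at level $j$ is at most
$C_q2^{j(1+2\chi-q\eps)+(C_q+1)i}$. Choose $q>(2+2\chi)/\eps$, and then $\delta$
small.

(c) Let $K\subset I$ have level $j+i$, with $i=\lfloor\delta j\rfloor$. Then
\[
\frac{\mu(K)}{m(I)}\le
\Big(e^{\osc(\omega_j,I)}\sup_Ke^{\omega_{j+i}-\omega_j}\Big)Y_K,
\qquad Y_K=2^{j+i}\mu^{(j+i)}(K).
\]
As in (b), the bracket is eventually at most $a^{-\eps/3}$ for all $I$ and $K$.
The $Y_K$ have mean $1$ and are independent for non-adjacent $K$. So
$\PP(\min_KY_K>2)\le2^{-2^{i-1}}$, which is summable over $I$ and $j$. Thus some
$K$ has $\mu(K)\le2a^{-\eps/3}m(I)$. Apply (a) to it, with $\eps/4$.
\end{proof}

The next lemma is a variant of the scaling theorems of \cite{OW00,BGHM,Duv09},
and its proof uses the same moment method. We include it to cover both kinds of
cascades at all real orders.

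\begin{lem}\label{L:box}
Let $p\in\R$, and sum over the intervals of level $j$ in $[0,N_j)$, or over those
in $[1/4,N_j-1/4)$. Almost surely, $\sum_Im(I)^p=a^{\tau_\chi(p)+o(1)}$. If $p>0$
and $\tau>0$ on $(1,p_\chi^+)$, then also
$\sum_{I\subset[-1,N_j+1)}\mu(I)^p\le a^{\tau_\chi(p)+o(1)}$.
\end{lem}

\begin{proof}
{\bf Upper bounds.} For $p\in(p_\chi^-,p_\chi^+)$, the means are
$O(a^{\tau(p)-\chi})$ by (P2) and (P3), and we use the Borel--Cantelli lemma. For
$p$ beyond $p_\chi^\pm$, we use $\sum x_I^p\le(\sum x_I^q)^{p/q}$ and let
$q\to p_\chi^\pm$ from inside. Note that
$\tau(p_\chi^\pm)-\chi=h_\chi^\pm p_\chi^\pm$.

{\bf Lower bound.} The logarithm of the sum is convex in $p$, and $\tau_\chi$ is
extended by its tangents. So it suffices to treat $p\in(p_\chi^-,p_\chi^+)$.
There is then $r\in(1,2]$ with $r\tau(p)-\tau(rp)<(r-1)\chi$. Let
\[
X_j=\sum_{I\subset[0,1)}2^{-jp}e^{p(\omega_j-\omega_0)(x_I)},\qquad
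\E X_j=2^{-j\tau(p)},\qquad x_j=\E\big[(X_j/\E X_j)^r\big].
\]
For $i\le j$ we have $X_j\le\sum_Jc_JX^J_{j-i}$, where $J\subset[0,1)$ has level
$i$ and $c_J=2^{-ip}\sup_Je^{p(\omega_i-\omega_0)}$. The $X^J_{j-i}$ are the
copies of $X_{j-i}$ given by (P1). The inequality of von Bahr and Esseen
\cite{BE65} states that $\E|\sum\xi_k|^r\le2\sum\E|\xi_k|^r$ for independent
centred variables. Apply it given the $c_J$, to even and odd $J$ separately. With
(P2), we obtain
\[
x_j\le C_i+C\,2^{i(r\tau(p)-\tau(rp))}x_{j-i},
\]
where $C$ does not depend on $i$. Fix $i$ so large that the coefficient of
$x_{j-i}$ is at most $\frac122^{i(r-1)\chi}$. By induction,
$x_j\le C2^{j(r-1)\chi}$.

Now let $l=\lfloor\delta j\rfloor$. The window contains $M\ge c2^{j\chi+l}$
pairwise non-adjacent intervals $J$ of level $l$. By the same inequality,
\[
\PP\Big(\sum_JX^J_{j-l}<\tfrac12M\,\E X_{j-l}\Big)\le CM^{1-r}x_{j-l}
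\le C2^{-l(r-1)},
\]
which is summable in $j$. Given $\eps>0$, (P2) with large positive and negative
orders shows that, for small $\delta$, eventually $|\omega_l|\le\eps j$ on the
window. Hence, almost surely for large $j$,
\[
\sum_Im(I)^p\ge c\,2^{-lp}e^{-|p|\eps j}\,2^{j\chi+l}\,2^{-(j-l)\tau(p)} .
\]
Let $\delta\to0$ and $\eps\to0$.
\end{proof}

\end{document}
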